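\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Weakly dispersive KP-II equations on the cylinder]{An elementary proof of global well-posedness for weakly dispersive KP-II equations on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr, Schippa and Tzvetkov proved that the dispersion-generalized KP-II equation is globally well-posed in $L^2(\R\times\T)$ for dispersion exponents $1.985<\alpha<2$. We give a short, self-contained proof, valid for $1.98\le\alpha<2$. A convexity argument in one variable replaces Fourier decoupling, and one trilinear estimate in a weighted $L^2$-type space replaces the short-time Fourier restriction analysis.
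\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the KP-II equation with fractional dispersion on $\R\times\T$, where $\T=\R/(2\pi\Z)$:
\begin{equation}
\label{eq:KP}
\left\{\begin{array}{cl}
\partial_t u-\partial_xD_x^\alpha u+\partial_x^{-1}\partial_y^2u&=u\partial_xu,\quad (t,x,y)\in\R\times\R\times\T,\\
u(0)&=u_0\in L^2(\R\times\T).
\end{array}\right.
\end{equation}
The unknown is real-valued, and $D_x^\alpha$, $\partial_x^{-1}$ have the symbols $|\xi|^\alpha$, $(i\xi)^{-1}$. The dispersion relation is
\[
\omega(\xi,\eta)=\xi|\xi|^\alpha-\eta^2/\xi .
\]
The mass $\int u^2\,dx\,dy$ is formally conserved, whereas the conserved energy has no sign. Global solutions are therefore sought through a local theory in $L^2$.

For $\alpha=2$, global well-posedness in $L^2$ is due to Bourgain \cite{Bourgain} on $\T^2$ and $\R^2$, and to Molinet--Saut--Tzvetkov \cite{MST11} on $\R\times\T$. Hadac \cite{Hadac} treated $\alpha>4/3$ on $\R^2$. All these proofs use Picard iteration. For $\alpha<2$ the problem on the cylinder contains the fractional KdV equation on the line, for which iteration fails \cite{MST01}. The latter equation was solved in $L^2(\R)$ by Herr--Ionescu--Kenig--Koch \cite{HIKK} with a gauge transform.

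Herr--Schippa--Tzvetkov \cite[Theorem~1.1]{HST} showed that \eqref{eq:KP} is globally well-posed for $1.985<\alpha<2$. They derive Strichartz estimates from the decoupling theorem of Guth--Maldague--Oh \cite{GMO} and combine them with a refined bilinear estimate in the short-time spaces of Ionescu--Kenig--Tataru \cite{IKT}. Regular solutions are then constructed by compactness, and frequency envelopes give continuous dependence. We prove their theorem without any of these tools, in the following form. The space $Z^0(J)\subseteq C(J;L^2)$ is defined in Section~\ref{sec:notation}.

\begin{theorem}
\label{thm:main}
Let $1.98\le\alpha<2$. For every real-valued $u_0\in L^2(\R\times\T)$ there is a unique solution $u\in C(\R;L^2)$ of \eqref{eq:KP} which belongs to $Z^0(J)$ for all compact intervals $J$. Its mass is conserved. For every $T>0$ the map $u_0\mapsto u$ is continuous from $L^2$ to $C([-T,T];L^2)$. On bounded subsets of $L^2$ it is Lipschitz continuous from $H^{-1/2,0}$ to $C([-T,T];H^{-1/2,0})$.
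\end{theorem}

Every solution with $\partial_x(u^2)\in L^2(J\times\R\times\T)$ belongs to $Z^0(J)$, by Lemma~\ref{lem:linear}. This includes the regular solutions of \cite{HST}, so the flow above is the one constructed there. We have not optimized the range of $\alpha$, and we do not revisit the decay result \cite[Theorem~1.2]{HST}.

\smallskip

The proof has three ingredients. The first is an $L^4$-estimate with no restriction on the $\eta$-frequencies. As in Takaoka--Tzvetkov \cite{TT}, it reduces to measuring a thin neighborhood of a curve in $\R\times\Z$. For semi-algebraic sets, a lemma of Deng, H.~Wang, Y.~Wang and Zhao bounds such a measure by the area plus the longest horizontal section; see \cite[Section~2.2]{BHWY} and \cite{DFZ}. Our curves need not be algebraic, but they consist of boundedly many convex or concave arcs, and this gives a bound of the same type. The sections are short because both terms of $\partial_\xi^4\omega$ are negative when $\xi>0$ and $1<\alpha<2$.

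The second ingredient is the function space. We cut the solution off sharply in time and weight its Fourier transform only at modulations above $|\xi|^\beta$. This imitates frequency-dependent time localization \cite{KT,IKT}, but requires neither extensions nor partitions of unity. Small modulations are controlled by the mass, and large ones by the equation. Combining energy estimates with a Bourgain norm which loses derivatives is the method of Molinet--Vento \cite{MV}. It was applied to KP-I by Guo--Molinet \cite{GM} and to fractional KdV in $L^2$ by Molinet--Zhu \cite{MZ}.

The third ingredient concerns a low frequency carrying the largest modulation. In \cite{Bourgain,MST11,HST} this case requires an additional modulation weight, which must then be propagated. We insert the equation instead, and apply Schur's test with the trivial bound $|\widehat{u^2}|\lesssim\|u\|_{L^2}^2$. The bound $u^2\in L^\infty_tL^1$ is also exploited, through Strichartz estimates, in \cite{MZ}.

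From \cite{HST} we keep two ideas: using $L^4$-estimates or bilinear estimates according to the separation of the frequencies, and measuring differences of solutions at negative regularity. Our exponent $-1/2$ is familiar from the Benjamin--Ono equation \cite{IT}. It makes the commutator term vanish at high frequencies.

\medskip

\emph{Outline of the paper.} Section~\ref{sec:notation} contains the function spaces and the resonance relation. Linear and bilinear Strichartz estimates are proved in Sections~\ref{sec:linear} and~\ref{sec:bilinear}, and the trilinear estimate in Section~\ref{sec:trilinear}. In Section~\ref{sec:energy} it is applied to solutions and to their differences. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:conclusion}.

\medskip

\textbf{Basic notation:}
\begin{itemize}
\item We fix $\alpha\in[1.98,2)$ and $\beta=0.31$. Implicit constants may depend on $\alpha$.
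\item We write $\la\xi\ra=\max(1,|\xi|)$, and $N_+=\max(1,N)$ for dyadic numbers.
\item Spatial frequencies are $\zeta=(\xi,\eta)\in\R\times\Z$. Both $d\zeta$ and $|E|$ refer to the product of Lebesgue and counting measure.
\item $\hat f$ is the unitary spatial Fourier transform, and $\|f\|_{H^{s,0}}=\|\la\xi\ra^s\hat f\|_2$.
\item $P_{\le n}$ and $S(t)$ have the symbols $1_{|\xi|\le n}$ and $e^{it\omega}$, and $P_{>n}=1-P_{\le n}$.
\item $I$ and $J$ are compact time intervals.
\end{itemize}

\section{Notation and function spaces}
\label{sec:notation}

\subsection{Fourier transform and notion of solution}

Let $\cL=\partial_t-\partial_xD_x^\alpha+\partial_x^{-1}\partial_y^2$ and $1\le n\le\infty$. For $u,z,v\in C(J;L^2)$ the equation
\begin{equation}
\label{eq:general}
\cL v=\tfrac12P_{\le n}\partial_x(uz)
\end{equation}
means that for all $t,t_0\in J$ and almost every $\zeta$
\begin{equation}
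\label{eq:duhamel}
\hat v(t)=e^{i(t-t_0)\omega}\hat v(t_0)+\frac{i\xi}{2}1_{|\xi|\le n}\int_{t_0}^te^{i(t-t')\omega}\,\widehat{uz}(t')\,dt'.
\end{equation}
Here $\widehat{uz}$ is bounded and continuous, because $uz\in C(J;L^1)$. We represent $\hat v$ by the right-hand side, which is $C^1$ in $t$ for almost every $\zeta$.

An \emph{$n$-solution} is a real-valued $u=P_{\le n}u\in C(J;L^2)$ with $\cL u=\frac12P_{\le n}\partial_x(u^2)$. Solutions of \eqref{eq:KP} correspond to $n=\infty$.

For $I=[a,b]\subseteq J$ let
\[
\tilde v_I(\tau,\zeta)=(2\pi)^{-1/2}\int_Ie^{-it\tau}\hat v(t,\zeta)\,dt .
\]
Since $1_I^2=1_I$, the function $\widetilde{(uz)}_I$ is a constant multiple of $\tilde u_I*\tilde z_I$. If \eqref{eq:general} holds, integration by parts in $t$ gives
\begin{equation}
\label{eq:pointwise}
|\tau-\omega(\zeta)|\,|\tilde v_I(\tau,\zeta)|\lesssim|\hat v(a,\zeta)|+|\hat v(b,\zeta)|+1_{|\xi|\le n}\,|\xi|\,|\widetilde{(uz)}_I(\tau,\zeta)|.
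\end{equation}

\subsection{Function spaces}

For $N\in2^\Z$ and $L\in N_+^\beta\cdot2^{\N_0}$ set
\[
D_{N,L}=\big\{(\tau,\zeta):\ N\le|\xi|<2N,\ \ L\le\max(|\tau-\omega(\zeta)|,N_+^\beta)<2L\big\}.
\]
These sets partition $\{\xi\ne0\}$. They are symmetric about the origin, since $\omega$ is odd. With the weight $w(N,L)=(L/N_+^\beta)^{1/2}\ge1$ define
\begin{align*}
\|f\|_X&=\sup_{N,L}\,w(N,L)\,\|f\|_{L^2(D_{N,L})},\\
\|v\|_{Z^s(J)}&=\sup_{t\in J}\|v(t)\|_{H^{s,0}}+\sup_{I\subseteq J}\|\la\xi\ra^s\tilde v_I\|_X,\qquad s\in\{0,-\tfrac12\}.
\end{align*}
The space $Z^0(J)$ consists of all $v\in C(J;L^2)$ with finite norm. The norms increase with $J$ and are subadditive when $J$ is split into subintervals.

Let $\Gamma$ be the set of triples $(\tau_j,\zeta_j)_{j=1}^3$ with sum zero. On $\Gamma$ we write $\xi_{\max}$ and $\xi_{\min}$ for the largest and the smallest of the $|\xi_j|$. In integrals over $\Gamma$ the $j$-th function is evaluated at $(\tau_j,\zeta_j)$. For a multiplier $m(\xi_1,\xi_2,\xi_3)\ge0$ put
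\[
\Lambda(m;f_1,f_2,f_3)=\int_\Gamma m\,|f_1|\,|f_2|\,|f_3| .
\]

\begin{lemma}
\label{lem:linear}
Suppose that \eqref{eq:general} holds on $J$, with $|J|\le1$. Then
\begin{equation}
\label{eq:linear}
\|v\|_{Z^s(J)}\lesssim\sup_{t\in J}\|v(t)\|_{H^{s,0}}+\sup_{I\subseteq J}\ \sup_{\|h\|_X\le1}\Lambda\big(\la\xi_3\ra^{1+s-\beta};\tilde u_I,\tilde z_I,h\big).
\end{equation}
If $P_{\le n}\partial_x(uz)\in L^2(J\times\R\times\T)$, then $v\in Z^0(J)$.
\end{lemma}

\begin{proof}
Let $D=D_{N,L}$ and $w=w(N,L)$. If $w=1$, Plancherel's theorem bounds $\|\la\xi\ra^s\tilde v_I\|_{L^2(D)}$ by the first term of \eqref{eq:linear}. Otherwise $|\tau-\omega|\sim L$ on $D$, and \eqref{eq:pointwise} yields
\[
w\|\la\xi\ra^s\tilde v_I\|_{L^2(D)}\lesssim\frac{w}{L^{1/2}}\sup_{t\in J}\|v(t)\|_{H^{s,0}}+\frac wL\big\|1_{|\xi|\le n}\,\xi\la\xi\ra^s\widetilde{(uz)}_I\big\|_{L^2(D)}.
\]
As $w\le L^{1/2}\le L$, this proves the last assertion. For \eqref{eq:linear} write $w/L=N_+^{-\beta}w^{-1}$ and test against functions $h$ supported in $D$ with $\|h\|_2=w^{-1}$.
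\end{proof}

\subsection{Resonance considerations}

For $\zeta=\zeta_1+\zeta_2$ with $\xi\xi_1\xi_2\ne0$ we have
\begin{equation}
\label{eq:square}
\frac{\eta_1^2}{\xi_1}+\frac{\eta_2^2}{\xi_2}=\frac{\eta^2}{\xi}+\frac{(\eta_1-A\xi_1)^2}{q},\qquad A=\frac\eta\xi,\quad q=\frac{\xi_1\xi_2}{\xi}.
\end{equation}
If $0<\xi_1\le\xi_2$, it follows that
\[
\omega(\zeta)-\omega(\zeta_1)-\omega(\zeta_2)\ge(\xi_1+\xi_2)^{\alpha+1}-\xi_1^{\alpha+1}-\xi_2^{\alpha+1}\ge\alpha\,\xi_1\xi_2^\alpha .
\]
On $\Gamma$ two of the $\xi_j$ have the same sign. Hence
\begin{equation}
\label{eq:resonance}
\max_j|\tau_j-\omega(\zeta_j)|\gtrsim\xi_{\max}^\alpha\,\xi_{\min}\quad\text{on }\Gamma .
\end{equation}

The Strichartz estimates will come from bounds for the sets
\[
E_L(\tau,\zeta)=\{\zeta_1\in\R\times\Z:\ |\omega(\zeta_1)+\omega(\zeta-\zeta_1)-\tau|\le L\}.
\]
Indeed, let $f_j$ be supported in $\{\xi\in U_j,\ |\tau-\omega|\le2L_j\}$ for $j=1,2$, and let $L=4\max(L_1,L_2)$. By the Cauchy--Schwarz inequality, at each point $(\tau,\zeta)$,
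\begin{equation}
\label{eq:CS}
\begin{split}
|f_1*f_2|^2\lesssim{}&\min(L_1,L_2)\,\big(|f_1|^2*|f_2|^2\big)\\
&\times\big|\{\zeta_1\in E_L(\tau,\zeta):\ \xi_1\in U_1,\ \xi-\xi_1\in U_2\}\big| .
\end{split}
\end{equation}

\section{Linear Strichartz estimates via convexity}
\label{sec:linear}

We use the standard sublevel set bound (see \cite{CCW}): if a smooth real function $\Phi$ satisfies $|\Phi^{(j)}|\ge\mu>0$ on an interval, then in this interval
\begin{equation}
\label{eq:sublevel}
|\{|\Phi|\le L\}|\lesssim_j(L/\mu)^{1/j}.
\end{equation}
To see this, note that a set of measure $\ell$ contains $j+1$ points at mutual distances $\gtrsim_j\ell$. At such points of the sublevel set, the divided difference of $\Phi$ is $O(L\ell^{-j})$ and has modulus at least $\mu/j!$.

The next lemma says that a convex arc cannot stay long near integer heights, except at its ends.

\begin{lemma}
\label{lem:convex}
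Let $\delta>0$, and let $g$ be a smooth function on a bounded open interval $U$ such that $g'$ and $g''$ have no zeros. There is a set $\mathcal B$ of at most four integers with
\[
\sum_{k\in\Z\setminus\mathcal B}|\{s\in U:|g(s)-k|\le\delta\}|\le8\delta|U| .
\]
\end{lemma}

\begin{proof}
If $\delta>1/4$, each $s$ is counted at most $2\delta+1\le6\delta$ times, and we take $\mathcal B=\emptyset$. Let $\delta\le1/4$. Let $\mathcal B$ consist of the integers $k$ for which the interval $g(U)$ meets $[k-\delta,k+\delta]$ but does not contain $[k-1,k+1]$. There are at most two at each end of $g(U)$.

Suppose that $[k-1,k+1]\subseteq g(U)$, and let $h=g^{-1}$. Since $|h'|$ is monotone, its maximum on $[k-\delta,k+\delta]$ is at most its mean over one of the intervals $[k-1,k-\frac12]$, $[k+\frac12,k+1]$. Therefore
\[
\int_{k-\delta}^{k+\delta}|h'|\le4\delta\int_{k-1}^{k+1}|h'| .
\]
Summing over these $k$ gives the claim.
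\end{proof}

\begin{lemma}
\label{lem:measure}
For $N,L\ge1$ and all $(\tau,\zeta)$ we have
\[
\big|\{\zeta_1\in E_L(\tau,\zeta):\ \xi_1,\,\xi-\xi_1\in[N,2N]\}\big|\lesssim\log(2N)\big(LN^{1-\frac\alpha2}+(LN^{3-\alpha})^{\frac14}\big).
\]
\end{lemma}

\begin{proof}
Write $\zeta_1=(s,k)$, where $s$ ranges over the interval $[N,2N]\cap[\xi-2N,\xi-N]$. By \eqref{eq:square} the set is described by $|\Phi_k(s)|\le L$, where
\begin{gather*}
\Phi_k(s)=\omega(s,k)+\omega(\xi-s,\eta-k)-\tau=p(s)-\frac{(k-As)^2}{q(s)},\\
p(s)=s^{\alpha+1}+(\xi-s)^{\alpha+1}-\frac{\eta^2}{\xi}-\tau,\qquad q(s)=\frac{s(\xi-s)}{\xi}\in[N/2,N].
\end{gather*}

\emph{1. A single section.} For $s>0$,
\[
\partial_s^4\omega(s,k)=-(\alpha+1)\alpha(\alpha-1)(2-\alpha)s^{\alpha-3}-24k^2s^{-5}.
\]
Both terms are nonpositive, so $|\Phi_k^{(4)}|\gtrsim N^{\alpha-3}$. By \eqref{eq:sublevel}, for every $k$,
\begin{equation}
\label{eq:section}
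|\{s:|\Phi_k(s)|\le L\}|\lesssim(LN^{3-\alpha})^{1/4}.
\end{equation}

\emph{2. Convexity of the level curves.} On an interval where $p>0$, let $G=pq$ and $g_\pm(s)=As\pm\sqrt{G(s)}$. Then
\begin{equation}
\label{eq:third}
\big(4G^{3/2}g_\pm''\big)'=\pm\big(2GG''-(G')^2\big)'=\pm2GG'''.
\end{equation}
Up to a quadratic polynomial, $G(s)$ equals $\xi^{\alpha+2}\Psi(s/\xi)$, where
\[
\Psi(r)=r(1-r)\big(r^{\alpha+1}+(1-r)^{\alpha+1}\big).
\]
This fixed function is analytic on $(0,1)$ and is not a quadratic polynomial. So $\Psi'''$ has finitely many zeros in $[\frac13,\frac23]$, which contains $s/\xi$. By \eqref{eq:third} and Rolle's theorem, $g_\pm''$ and $g_\pm'$ have $O(1)$ zeros, uniformly in $N$, $\tau$ and $\zeta$.

\emph{3. Summation.} Since $p''\sim N^{\alpha-1}$, we have $|\{|p|\le\lambda\}|\lesssim(\lambda N^{1-\alpha})^{1/2}$ by \eqref{eq:sublevel}. Points with $p(s)<-2L$ do not contribute. If $|p(s)|\le2L$, then $(k-As)^2\le3LN$, which allows $O((LN)^{1/2})$ values of $k$. This part has measure $O(LN^{1-\alpha/2})$.

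It remains to consider the regions $\lambda<p\le2\lambda$ with $\lambda\in2L\cdot2^{\N_0}$. Only $O(\log(2N))$ of them are nonempty, because $p$ varies by $O(N^{\alpha+1})$. Each consists of at most two intervals, of length $O((\lambda N^{1-\alpha})^{1/2})$. There the condition $|\Phi_k(s)|\le L$ reads $|(k-As)^2-G|\le Lq$, and it implies
\[
\min_\pm|k-g_\pm(s)|\le Lq/\sqrt G\le L(N/\lambda)^{1/2}=:\delta .
\]
For each sign, cut the intervals at the zeros of $g_\pm'$ and $g_\pm''$. Apply Lemma~\ref{lem:convex} on the $O(1)$ pieces, and use \eqref{eq:section} for the excluded integers. The region contributes
\[
\lesssim\delta(\lambda N^{1-\alpha})^{1/2}+(LN^{3-\alpha})^{1/4}=LN^{1-\alpha/2}+(LN^{3-\alpha})^{1/4}.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:L4}
If $f$ is supported in $D_{N,L}$ with $N\ge1$, then
\[
\|\mathcal F^{-1}_{t,x,y}f\|_{L^4}\lesssim N^{0.006}L^{1/2}\|f\|_2 .
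\]
\end{proposition}

\begin{proof}
By the triangle inequality and reflection we may assume $\xi>0$ on the support. Since $L\ge N^{0.31}$ and $\alpha\ge1.98$, the bound in Lemma~\ref{lem:measure} is at most
\[
L\log(2N)\big(N^{0.01}+N^{(1.02-0.93)/4}\big)\lesssim LN^{0.024}.
\]
Now \eqref{eq:CS} gives $\|\mathcal F_{t,x,y}^{-1}f\|_{L^4}^4\sim\|f*f\|_2^2\lesssim L^2N^{0.024}\|f\|_2^4$.
\end{proof}

\section{Bilinear Strichartz estimates}
\label{sec:bilinear}

We need only the simplest count of \cite{Bourgain} and \cite[Proposition~2.1]{MST11}.

\begin{lemma}
\label{lem:count}
For $K,L>0$ and all $(\tau,\zeta)$ with $\xi\neq0$ we have
\begin{equation}
\label{eq:count}
\big|\{\zeta_1\in E_L(\tau,\zeta):\ |\xi_1|\le2K,\ |\xi-\xi_1|\le4|\xi|\}\big|\lesssim K\la KL\ra^{1/2}.
\end{equation}
Consequently, if $f_j\ge0$ is supported in $D_{N_j,L_j}$ and $K=N_1\le N_2,N_3$, then
\begin{equation}
\label{eq:bilinear}
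\int_\Gamma f_1f_2f_3\lesssim K^{1/2}\min(L_1,L_2)^{1/2}\la K\max(L_1,L_2)\ra^{1/4}\prod_{j=1}^3\|f_j\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:square} we have $|q|\le8K$. For fixed $\xi_1$, the square $(\eta_1-A\xi_1)^2$ is thus confined to an interval of length $16KL$. This leaves $O(\la KL\ra^{1/2})$ integers $\eta_1$ and proves \eqref{eq:count}.

The integral in \eqref{eq:bilinear} vanishes unless $\frac12\le N_2/N_3\le2$. In that case $|\xi_2|\le4|\xi_3|$, and we combine \eqref{eq:count} with \eqref{eq:CS}.
\end{proof}

\begin{corollary}
\label{cor:free}
For $n<\infty$ we have $\|S(t)P_{\le n}\phi\|_{L^4([-1,1]\times\R\times\T)}\lesssim_n\|\phi\|_2$.
\end{corollary}

\begin{proof}
We may assume $0<\xi\le n$ on the support of $\hat\phi$. Multiply $S(t)\phi$ by a Schwartz function of $t$ which is at least $1$ on $[-1,1]$ and has Fourier support in $[-2,2]$. Then use \eqref{eq:CS} with $L_1=L_2=1$ and \eqref{eq:count} with $K=n$.
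\end{proof}

\section{Trilinear convolution estimates}
\label{sec:trilinear}

\subsection{Statement and overview}

Let $\theta=10^{-4}/16$, and define on $\Gamma$
\[
\mathfrak m=\la\xi_{\max}\ra^\theta\Big(\la\xi_{\max}\ra^{1/2}\la\xi_{\min}\ra^{1/2}+1_{\{|\xi_1|=\xi_{\min}\}}\la\xi_{\max}\ra^{1-\beta}\Big).
\]
All estimates in Section~\ref{sec:energy} will follow by comparing a multiplier with $\mathfrak m$.

\begin{proposition}
\label{prop:trilinear}
Let $I\subseteq J$, $|J|\le1$, and $u,z\in Z^0(J)$, where $u$ is an $n$-solution. Then, uniformly in $n\in[1,\infty]$,
\[
\Lambda(\mathfrak m;\tilde u_I,\tilde z_I,h)\lesssim|J|^\theta\big(1+\|u\|_{Z^0(J)}\big)\|u\|_{Z^0(J)}\|z\|_{Z^0(J)}\|h\|_X .
\]
\end{proposition}

We first consider functions $f_j\ge0$ supported in $D_{N_j,L_j}$, labeled so that
\begin{equation}
\label{eq:labels}
K:=N_1\le N_2,N_3,\qquad L_2\le L_3 .
\end{equation}
Put $N=\max(1,N_2,N_3)$, $w_j=w(N_j,L_j)$, and
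\[
\cI=\int_\Gamma f_1f_2f_3,\qquad\Pi=\prod_{j=1}^3w_j\|f_j\|_2 .
\]
We may assume $\cI\ne0$. Then $\frac12\le N_2/N_3\le2$. By \eqref{eq:resonance} and the definition of $w$,
\begin{equation}
\label{eq:sizes}
\max(L_1,L_3)\gtrsim N^\alpha K,\qquad L_1=K_+^\beta w_1^2,\qquad L_j\le N^\beta w_j^2\quad(j=2,3).
\end{equation}

Call the interaction \emph{exceptional} if $K<N^{0.07}$ and $L_1>L_3$. The Strichartz estimates handle the first term of $\mathfrak m$ in all cases, and the second term unless the interaction is exceptional. Only in that remaining case do we use the equation for $u$.

\subsection{Proofs of the trilinear estimates}

\begin{lemma}
\label{lem:dyadic}
We have $\cI\lesssim N^{-0.502}K_+^{-1/2}\,\Pi$. If the interaction is not exceptional, then also $\cI\lesssim N^{-0.692}\,\Pi$.
\end{lemma}

\begin{proof}
For $N=1$ both claims follow from \eqref{eq:bilinear}. Let $N\ge2$, so that $N_2,N_3\ge1$. We record three bounds, using \eqref{eq:sizes} and $\alpha\ge1.98$ in each.

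If $K\ge1$ or $L_1>L_3$, estimate the factor with the largest modulation in $L^2$ and the other two by Proposition~\ref{prop:L4}. This gives
\begin{equation}
\label{eq:A}
\cI\lesssim N^{0.012}(N^\alpha K)^{-1/2}K_+^{\beta/2}N^\beta\,\Pi\le N^{-0.668}K^{-1/2}K_+^{0.155}\,\Pi .
\end{equation}
If $L_1\le L_3$, then \eqref{eq:bilinear} gives
\begin{equation}
\label{eq:B}
\cI\lesssim K^{1/2}K_+^{1/4}L_1^{1/2}L_2^{1/4}\Big(\frac{L_3}{N^\alpha K}\Big)^{1/2}\prod_j\|f_j\|_2\le N^{-0.7575}K_+^{0.405}\,\Pi .
\end{equation}
If $L_1>L_3$ and $K<1$, then \eqref{eq:bilinear} gives
\begin{equation}
\label{eq:C}
\cI\lesssim N^{\beta/2}\big(K^{1/2}L_1^{-1/2}+K^{3/4}L_1^{-1/4}\big)\Pi\lesssim\big(N^{-0.835}+N^{-0.34}K^{1/2}\big)\Pi .
\end{equation}

The first claim follows from \eqref{eq:A} if $K\ge1$, and from \eqref{eq:B} if $K<1$ and $L_1\le L_3$. Otherwise both \eqref{eq:A} and \eqref{eq:C} apply, and
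\[
\min\big(N^{-0.668}K^{-1/2},\,N^{-0.34}K^{1/2}\big)\le N^{-0.504}.
\]
The second claim follows from \eqref{eq:A} if $K\ge N^{0.07}$, since $0.668+0.07\cdot0.345>0.692$. If $K<N^{0.07}$ and $L_1\le L_3$, it follows from \eqref{eq:B}.
\end{proof}

\begin{lemma}
\label{lem:exceptional}
Let $u$ be an $n$-solution on $I$, with $|I|\le1$ and $M=\sup_I\|u(t)\|_2$. If the interaction is exceptional and $f_1=1_{D_{K,L_1}}|\tilde u_I|$, then
\[
\cI\lesssim N^{-0.692}(M+M^2)\,w_2\|f_2\|_2\,w_3\|f_3\|_2 .
\]
\end{lemma}

\begin{proof}
Since $L_1>L_3\ge K_+^\beta$, we have $|\tau-\omega|\ge L_1$ on $D_{K,L_1}$. By \eqref{eq:pointwise},
\[
f_1(\tau,\zeta)\lesssim L_1^{-1}\big(g(\zeta)+K\,|\widetilde{(u^2)}_I(\tau,\zeta)|\big),\qquad\|g\|_2\le2M .
\]
Moreover $|\widehat{u^2}(t,\zeta)|\lesssim M^2$, so $\|\widetilde{(u^2)}_I(\cdot,\zeta)\|_{L^2_\tau}\lesssim M^2$ for every $\zeta$.

For $j=2,3$ let $F_j(\zeta)=\|f_j(\cdot,\zeta)\|_{L^2_\tau}$, and note that $\|f_j(\cdot,\zeta)\|_{L^1_\tau}\lesssim L_j^{1/2}F_j(\zeta)$. Integrating in the $\tau$-variables first, we obtain
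\[
\cI\lesssim\frac{L_2^{1/2}}{L_1}\iint_{\mathcal E}\big(L_3^{1/2}g(\zeta_1)+KM^2\big)F_2(\zeta_2)F_3(\zeta_3)\,d\zeta_2\,d\zeta_3 .
\]
Here $\zeta_1=-\zeta_2-\zeta_3$, and $\mathcal E$ is given by $N_j\le|\xi_j|<2N_j$ and $|\sum_j\omega(\zeta_j)|\le6L_1$. If either $\zeta_2$ or $\zeta_3$ is fixed, then by \eqref{eq:count} the variable $\zeta_1$ ranges over a set of measure $\lesssim\mu:=K(K_+L_1)^{1/2}$. The integral of $g$ over this set is $O(M\mu^{1/2})$. Schur's test and $L_3\le L_1$ now give
\begin{align*}
\cI&\lesssim\frac{L_2^{1/2}}{L_1}\big(L_3^{1/2}M\mu^{1/2}+KM^2\mu\big)\|f_2\|_2\|f_3\|_2\\
&\le\Big(\frac K{L_1}\Big)^{1/2}L_2^{1/2}\big(MK_+^{1/4}L_3^{1/4}+M^2K_+^2\big)\|f_2\|_2\|f_3\|_2 .
\end{align*}
By \eqref{eq:sizes} we have $(K/L_1)^{1/2}L_2^{1/2}\lesssim N^{-0.835}w_2$. Since $K_+\le N^{0.07}$, the bracket is at most $(M+M^2)N^{0.14}w_3$. As $0.835-0.14>0.692$, the lemma follows.
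\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trilinear}]
Normalize $\|z\|_{Z^0(J)}=\|h\|_X=1$, and let $B=(1+\|u\|_{Z^0(J)})\|u\|_{Z^0(J)}$. Decompose $|\tilde u_I|$, $|\tilde z_I|$ and $|h|$ along the sets $D_{N,L}$. Label each triple of pieces as in \eqref{eq:labels}, taking $f_1$ from $u$ whenever its dyadic frequency is minimal.

On such a triple $\mathfrak m\lesssim N^\theta m_0$. Here $m_0=(NK_+)^{1/2}+N^{0.69}$ if $f_1$ comes from $u$, and $m_0=(NK_+)^{1/2}$ otherwise. Lemmas~\ref{lem:dyadic} and~\ref{lem:exceptional} yield
\begin{equation}
\label{eq:good}
m_0\,\cI\lesssim N^{-0.002}B .
\end{equation}

To sum, we interpolate with a crude bound. A piece of $\tilde z_I$ has $L^2$-norm at most $\min(|J|^{1/2},w^{-1})\le|J|^{1/16}w^{-7/8}$. Using $w^{-1}\le w^{-7/8}$ for the other two pieces, we get
\[
\prod_j\|f_j\|_2\le|J|^{1/16}N^{3\beta/2}(L_1L_2L_3)^{-7/16}B .
\]
The constant in \eqref{eq:bilinear} is at most $K^{1/2}N^{1/4}(L_1L_2)^{3/8}$, and $m_0\le2N$. Hence
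\begin{equation}
\label{eq:crude}
m_0\,\cI\lesssim|J|^{1/16}N^3(K/N)^{1/2}(L_1L_2L_3)^{-1/16}B .
\end{equation}
The geometric mean of \eqref{eq:good} and \eqref{eq:crude}, with weights $1-10^{-4}$ and $10^{-4}$, gives
\[
N^\theta m_0\,\cI\lesssim|J|^\theta N^{-0.001}(K/N)^\theta(L_1L_2L_3)^{-\theta}B .
\]
This is summable over $K\le N_2\sim N_3$ and over all $L_j$.
\end{proof}

\section{Modulation and energy estimates}
\label{sec:energy}

In this section $|J|\le1$, $t_0\in J$, and all solutions have $Z^0(J)$-norm at most $R<\infty$. We abbreviate
\[
\varepsilon=|J|^\theta(1+R)R .
\]

Let $v=P_{\le n}v$ be real-valued and satisfy \eqref{eq:general}. For almost every $\zeta$ we have $\partial_t|\hat v|^2=\operatorname{Re}(i\xi\,\widehat{uz}\,\overline{\hat v})$. Integrate over the interval $I$ with endpoints $t_0$ and $t$, and apply Plancherel's theorem in time. For even and bounded $\chi$ this gives
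\begin{equation}
\label{eq:energy}
\Big|\int\chi(\xi)\big(|\hat v(t)|^2-|\hat v(t_0)|^2\big)d\zeta\Big|\lesssim\Big|\int_\Gamma\xi_3\chi(\xi_3)\,\tilde u_I\,\tilde z_I\,\tilde v_I\Big|,
\end{equation}
provided that the last integral converges absolutely. In both applications below, $\xi\chi(\xi)$ is bounded on the support of $\hat v$. Absolute convergence then follows from Proposition~\ref{prop:trilinear}, because $\mathfrak m\ge1$.

\subsection{Estimates for solutions}

For $\lambda\ge1$ let
\[
e_\lambda(\phi)=\int\min(1,|\xi|/\lambda)\,|\hat\phi|^2\,d\zeta .
\]
Then $\|P_{>\lambda}\phi\|_2^2\le e_\lambda(\phi)$, and $e_\lambda(\phi)\to0$ as $\lambda\to\infty$ for every $\phi\in L^2$.

\begin{proposition}
\label{prop:solutions}
There is $C_0=C_0(\alpha)$ such that every $n$-solution $u$ satisfies
\begin{equation}
\label{eq:apriori}
\|u\|_{Z^0(J)}\le C_0\Big(\sup_{t\in J}\|u(t)\|_2+\varepsilon R\Big).
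\end{equation}
If $n<\infty$, then for $t\in J$ and $\lambda\ge1$ also
\begin{equation}
\label{eq:tails}
e_\lambda(u(t))\le e_\lambda(u(t_0))+C_0\,\varepsilon R^2\lambda^{-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{eq:linear} with $s=0$ and $v=z=u$. By symmetry we may restrict to $|\xi_1|\le|\xi_2|$. Then $\xi_{\min}$ is $|\xi_1|$ or $|\xi_3|$, and in both cases $\la\xi_3\ra^{1-\beta}\le\mathfrak m$. So \eqref{eq:apriori} follows from Proposition~\ref{prop:trilinear}.

Next, use \eqref{eq:energy} with $\chi=\min(1,|\xi|/\lambda)$. Let $\psi(\xi)=\xi\chi(\xi)$. By symmetry we may replace $\psi(\xi_3)$ by $\frac13\sum_j\psi(\xi_j)$. The function $\psi$ is odd, and its Lipschitz constant on $[-\xi_{\max},\xi_{\max}]$ is at most $2\min(1,\xi_{\max}/\lambda)$. Since the $\xi_j$ sum to zero,
\[
|\psi(\xi_1)+\psi(\xi_2)+\psi(\xi_3)|\le4\,\xi_{\min}\,(\xi_{\max}/\lambda)^\theta\le4\lambda^{-\theta}\mathfrak m .
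\]
Proposition~\ref{prop:trilinear} gives \eqref{eq:tails}.
\end{proof}

\subsection{Estimates for differences of solutions}

\begin{proposition}
\label{prop:differences}
Let $u_1$ be an $n$-solution and $u_2$ an $n'$-solution, where $n\le n'\le\infty$. Let $v=P_{\le n}u_2-u_1$ and $V=\|v\|_{Z^{-1/2}(J)}$. Then, with $\infty^{-\theta}=0$,
\begin{equation}
\label{eq:differences}
V\lesssim\|v(t_0)\|_{H^{-1/2,0}}+(\varepsilon+\varepsilon^{1/2})(V+Rn^{-\theta}).
\end{equation}
\end{proposition}

\begin{proof}
Put $r=P_{>n}u_2$ and $z=\la D_x\ra^{-1/2}v$. Then $\|r\|_{Z^0(J)}\le R$, $\|z\|_{Z^0(J)}=V$, and
\[
\cL v=\tfrac12P_{\le n}\partial_x\big((u_1+u_2)(v+r)\big).
\]
With $\rho(\xi)=\xi/\la\xi\ra$ we claim that on $\Gamma$
\begin{align}
\la\xi_3\ra^{1/2}\,1_{|\xi_2|>n}&\le n^{-\theta}\mathfrak m,\label{eq:m1}\\
\la\xi_2\ra^{1/2}\la\xi_3\ra^{1/2-\beta}&\le\mathfrak m,\label{eq:m2}\\
\la\xi_2\ra^{1/2}\la\xi_3\ra^{1/2}\,|\rho(\xi_2)+\rho(\xi_3)|&\le2\mathfrak m.\label{eq:m3}
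\end{align}
The first bound is clear. For \eqref{eq:m2} use the second term of $\mathfrak m$ if $|\xi_1|=\xi_{\min}$, and the first term otherwise. The left-hand side of \eqref{eq:m3} vanishes unless $\xi_2\xi_3>0$ or $\min(|\xi_2|,|\xi_3|)<1$. In both cases $\min(\la\xi_2\ra,\la\xi_3\ra)=\la\xi_{\min}\ra$, so the first term of $\mathfrak m$ suffices.

Apply \eqref{eq:linear} with $s=-\frac12$. Then use Proposition~\ref{prop:trilinear} for $u_1$ and $u_2$ separately, with \eqref{eq:m2} for the terms containing $v$ and \eqref{eq:m1} for those containing $r$. This gives
\[
V\lesssim\sup_{t\in J}\|v(t)\|_{H^{-1/2,0}}+\varepsilon(V+Rn^{-\theta}).
\]
Next apply \eqref{eq:energy} with $\chi=\la\xi\ra^{-1}$. In the terms containing $v$ twice, replace $\rho(\xi_3)$ by $\frac12(\rho(\xi_2)+\rho(\xi_3))$ and use \eqref{eq:m3}. In the terms containing $r$, use $|\rho|\le1$ and \eqref{eq:m1}. Proposition~\ref{prop:trilinear} with $h=\tilde z_I$ yields
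\[
\sup_{t\in J}\|v(t)\|_{H^{-1/2,0}}^2\lesssim\|v(t_0)\|_{H^{-1/2,0}}^2+\varepsilon(V+Rn^{-\theta})V .
\]
The last two displays imply \eqref{eq:differences}.
\end{proof}

\section{Conclusion of global well-posedness}
\label{sec:conclusion}

\subsection{Approximate solutions and a priori estimates}

\begin{lemma}
\label{lem:approx}
For $n<\infty$ and real-valued $u_0\in L^2$ there is a global $n$-solution $u^n$ with $u^n(0)=P_{\le n}u_0$. It conserves mass and belongs to $Z^0(J)$ for all $J$.
\end{lemma}

\begin{proof}
Let $\ell\le1$ and $Y=C([-\ell,\ell];L^2)\cap L^4([-\ell,\ell]\times\R\times\T)$. By Corollary~\ref{cor:free} and Minkowski's inequality,
\[
\Big\|\int_0^tS(t-t')P_{\le n}\partial_x(uz)\,dt'\Big\|_Y\lesssim_n\|uz\|_{L^1_tL^2_{x,y}}\lesssim\ell^{1/2}\|u\|_Y\|z\|_Y .
\]
The contraction principle gives an $n$-solution $u\in Y$, with $\ell$ depending only on $n$ and $\|u(0)\|_2$. We have $\cL u\in L^2_{t,x,y}$, so $u\in Z^0$ by Lemma~\ref{lem:linear}. Since $u^2,\partial_xu\in L^2_{t,x,y}$, the mass is absolutely continuous with derivative $-\int u^2\partial_xu\,dx\,dy=0$. Hence the construction can be iterated.
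\end{proof}

\begin{lemma}
\label{lem:uniform}
For $M>0$ there is $T_M\in(0,1]$ with the following property. If $|J|\le T_M$, $n\in[1,\infty]$, and $u\in Z^0(J)$ is an $n$-solution with $\sup_J\|u(t)\|_2\le M$, then $\|u\|_{Z^0(J)}\le2C_0M$.
\end{lemma}

\begin{proof}
Let $R(\ell)$ be the supremum of $\|u\|_{Z^0(J')}$ over all $J'\subseteq J$ with $|J'|\le\ell$. This function is bounded. For $\ell\le1$, subadditivity and \eqref{eq:apriori} give
\[
R(\ell)\le2R(\ell/2),\qquad R(\ell)\le C_0M+C_0\ell^\theta(1+R(\ell))R(\ell)^2 .
\]
In particular $R(\ell)\le2C_0M$ for all sufficiently small $\ell$. Choose $T_M$ so that $T_M^\theta(1+4C_0M)(4C_0M)^2\le M$. For $\ell\le T_M$, the bound $R(\ell/2)\le2C_0M$ implies first $R(\ell)\le4C_0M$ and then $R(\ell)\le2C_0M$. Finitely many doublings give the claim.
\end{proof}

\subsection{Lipschitz dependence at negative Sobolev regularity}

Let $u_1,u_2$ be as in Proposition~\ref{prop:differences}, with $L^2$-norms at most $M$ and $|J|\le T_M$. By Lemma~\ref{lem:uniform} we may take $R=2C_0M$. Decrease $T_M$ so that $\varepsilon\le1$ and the finite quantity $V$ can be absorbed in \eqref{eq:differences}. Since $\|P_{>n}u_2(t)\|_{H^{-1/2,0}}\le Mn^{-1/2}$, we obtain
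\begin{equation}
\label{eq:lipschitz}
\sup_{t\in J}\|u_2(t)-u_1(t)\|_{H^{-1/2,0}}\lesssim\|P_{\le n}u_2(t_0)-u_1(t_0)\|_{H^{-1/2,0}}+Mn^{-\theta}.
\end{equation}

\subsection{Existence, uniqueness and continuous dependence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\|u_0\|_2<M$ and $J=[-T_M/2,T_M/2]$. We shall use the inequality
\begin{equation}
\label{eq:split}
\|f-g\|_2\le\lambda^{1/2}\|f-g\|_{H^{-1/2,0}}+e_\lambda(f)^{1/2}+e_\lambda(g)^{1/2}.
\end{equation}

\emph{1. Existence.} By \eqref{eq:lipschitz} with $t_0=0$, the functions $u^n$ of Lemma~\ref{lem:approx} form a Cauchy sequence in $C(J;H^{-1/2,0})$. By \eqref{eq:tails} and Lemma~\ref{lem:uniform},
\begin{equation}
\label{eq:uniformtails}
\sup_{t\in J}e_\lambda(u^n(t))\lesssim e_\lambda(u_0)+M^2\lambda^{-\theta}
\end{equation}
uniformly in $n$. So \eqref{eq:split} shows that $u^n$ converges in $C(J;L^2)$ to a real-valued $u$, with $u(0)=u_0$ and $\|u(t)\|_2=\|u_0\|_2$.

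Since $(u^n)^2\to u^2$ in $C(J;L^1)$, we can pass to the limit in \eqref{eq:duhamel}, and $u$ solves \eqref{eq:KP}. Since $\tilde u^n_I\to\tilde u_I$ in $L^2$ for each $I\subseteq J$, the uniform $Z^0(J)$-bound passes to $u$. By conservation of mass we can repeat the construction with the same time step in both directions. This gives a global solution, which lies in $Z^0$ on every compact interval by subadditivity.

\emph{2. Uniqueness and Lipschitz dependence.} On a compact interval, two solutions in the class of the theorem are bounded in $L^2$ by some $M$. Apply \eqref{eq:lipschitz} with $n=n'=\infty$ on consecutive subintervals of length at most $T_M$. This proves uniqueness. It also proves the Lipschitz bound, because by conservation of mass $M$ depends only on the size of the data.

\emph{3. Continuous dependence.} Let $u_{0,k}\to u_0$ in $L^2$, with all norms less than $M$, and let $u_k$, $u$ be the solutions. By Step 2, $u_k\to u$ in $C(J;H^{-1/2,0})$. The bound \eqref{eq:uniformtails} passes to the limit $n\to\infty$, and $e_\lambda(u_{0,k})\to e_\lambda(u_0)$. Therefore \eqref{eq:split} gives
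\[
\limsup_{k\to\infty}\ \sup_{t\in J}\|u_k(t)-u(t)\|_2^2\lesssim e_\lambda(u_0)+M^2\lambda^{-\theta}.
\]
Letting $\lambda\to\infty$ shows that $u_k\to u$ in $C(J;L^2)$. Iteration extends the convergence to $[-T,T]$ for every $T>0$.
\end{proof}

\end{document}
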